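# Degree growth of Volterra-type differential-difference equations and its relation to the discrete Krichever–Novikov equation via singularity analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the algebraic entropy of birational differential-difference and delay-differential equations $u_n'=f_n(u_{n-1},u_n,u_{n+1})$, with variable coefficients and of arbitrary degree. We show that the entropy is positive whenever the degree exceeds four. For regular equations, which form a dense open class in each degree, we prove that the entropy vanishes exactly when the equation is Möbius equivalent to a combination of Yamilov's discrete Krichever–Novikov equation and its master symmetry. The degrees of the iterates are then $n^2-n+1$, and for every other regular equation the entropy is at least $\frac15\log\frac53$. We also discuss the delay-differential equations singled out by this classification.

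## 1 Introduction

A differential-difference equation of Volterra type
$$u_n'=f_n(u_{n-1},u_n,u_{n+1}),\tag{1.1}$$
whose rational right-hand side is fractional-linear in each of $u_{n\pm1}$, can be iterated in both directions. Every $u_n$ is then a rational function of $u_0,u_1$ and their derivatives. The exponential growth rate of its degree $d_n$ is called the *algebraic entropy* [BV, DV]. On setting $u_n(t)=u(t+n)$, the same notion applies to delay-differential equations [V1].

Demskoi and Viallet [DV], following earlier low-growth tests [TRGO], proposed that vanishing entropy characterises integrability for differential-difference equations. The evidence consists of computations for particular equations. Usually a generating function is fitted to the first few degrees [DV, V1, Gu], and in a few examples the cancellations have been followed in detail [DV, V2]. This leaves several questions. Does zero entropy force an equation to be one of the known integrable ones? Can the degree of such an equation be arbitrarily large? Can the entropy test be decided from a fixed number of iterates?

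For mappings of the plane, the corresponding theory is due to Diller and Favre [DF], Sakai [Sa] and Mase [Ma]. It rests on the intersection form of a rational surface, whereas the phase space of (1.1) is infinite-dimensional. Stokes [St] described singularity confinement in jet spaces for three delay Painlevé equations from the literature, and asked whether a geometric theory could be developed. Halburd and Korhonen [HK] used Nevanlinna theory to single out delay equations in certain additive families. To our knowledge, no classification by entropy has been proved for a class of equations (1.1) of unbounded degree.

In this paper we answer the second question for all equations (1.1) (Theorem 2.4), and the other two for all *regular* equations (Theorem 4.7). We do not classify the non-regular equations of degree at most four, which include the Volterra chain itself.

Two ideas come from earlier work. Computing degrees by counting singularity patterns is Halburd's method [Ha], and regarding a singularity as a rise of codimension in jet space is the viewpoint of [St]. Our formula for this codimension (Lemma 2.1) is a linearised version of the change of variables formula for arcs [DL]. Inequalities derived from it take the place of the intersection form.

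### 1.1 Background

#### 1.1.1 Equations and their degrees

Let $K$ be a field of characteristic zero with a derivation $'$ and an automorphism $\sigma$ commuting with it. We take $f_n=\sigma^n(f)$ with $f\in K(x,y,z)$. The choices $K=\mathbb C$, $\mathbb C(n,t)$ and $\mathbb C(t)$ cover autonomous lattices, non-autonomous lattices and delay equations. We may assume that $K$ is algebraically closed.

Write $f=A/B$, where $A,B$ are coprime polynomials of degree at most one in $x$ and in $z$, and assume that $f$ depends on both $x$ and $z$. Using the same letters for the $2\times2$ coefficient matrices, the equation is $q=0$, where
$$q=wB-A=(z,1)\,M(y,w)\,(x,1)^T,\qquad M=wB(y)-A(y),$$
and $(x,y,w,z)=(u_{n-1},u_n,u_n',u_{n+1})$. The *degree* of the equation is
$$\delta=\max(\deg_yA,\ \deg_yB+2).$$
With $y=X/Y$ and $w=W/Y^2$, the matrix $\widehat M=Y^\delta M$ is homogeneous of degree $\delta$, where $W$ has degree two. The *discriminant*
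$$\Phi(y,w)=\det M=qq_{xz}-q_xq_z$$
is nonzero because $q$ is irreducible.

**Definition 1.1.** A point $a\in\mathbb P^1(K)$ is a *singular value* if $\det\widehat M$ vanishes at $y=a$ for all $W$. The equation is *regular* if it has no singular values.

Thus an equation is regular unless the three binary forms that are the coefficients of $1,W,W^2$ in $\det\widehat M$ have a common root.

Let $\mathcal K=K\langle u_0,u_1\rangle$ be the field of differential rational functions of the initial data. Put $u_i=X_i/Y_i$ for $i=0,1$, and let $\mathcal R=K\{X_0,Y_0,X_1,Y_1\}$ be the ring of differential polynomials, graded so that all derivatives of the generators have degree one. Then $u_n=X_n/Y_n$ with $X_n,Y_n\in\mathcal R$ coprime and homogeneous of the same degree $d_n$, and $d_0=d_1=1$. The entropy is $\limsup\frac1n\log d_n$. Using a common denominator for $u_0,u_1$, as in [DV], gives the same entropy.

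Möbius transformations $u_n\mapsto g_n(u_n)$ with $g_n\in PGL_2(K)$ preserve $d_n$, $\delta$ and regularity.

#### 1.1.2 The discrete Krichever–Novikov equation

Consider the equations
$$u_n'=p_n(u_n)+\frac{h_n(u_n,u_{n+1})}{u_{n+1}-u_{n-1}}-\frac12\,\partial_2h_n(u_n,u_{n+1}),\tag{1.2}$$
where $p_n$ and $h_n\ne0$ have degree at most two in each variable, and $\partial_2$ is the derivative in the second argument.

**Definition 1.2.** Equation (1.2) is of *Krichever–Novikov type* if, for some $c,\gamma,\lambda\in K$ and some polynomial $h$,
$$p_{n+2}=p_n,\qquad h_n(y,z)=\begin{cases}(c+\gamma n)\,h(y,z),&n\text{ even},\\ (c+\gamma n)\,h(z,y),&n\text{ odd},\end{cases}\tag{1.3}$$
$$h^\partial+p_0(y)h_y+p_1(z)h_z-\big(\partial_yp_0+\partial_zp_1\big)h+\frac\gamma2\,(h_yh_z-hh_{yz})=\lambda h.\tag{1.4}$$
Here $h^\partial$ is obtained by differentiating the coefficients of $h$.

For $\gamma=0$, $p_n=0$ and constant symmetric $h$, this is Yamilov's discretisation of the Krichever–Novikov equation [Ya]. Its extension to non-symmetric $h$ is due to Levi and Yamilov [LY]. The part proportional to $\gamma$ is its master symmetry, along which $h$ itself evolves [ASY, LPSY]. The terms $p_n$ and $\lambda$ come from time-dependent Möbius transformations and rescalings of $h$.

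### 1.2 Outline of the paper

Section 2 sets up the counting procedure and bounds the degree of an equation with zero entropy. Section 3 sharpens the local estimate for regular equations, which leaves only $\delta=2$. In Section 4 we solve the confinement conditions in that case, show that their failure forces exponential growth, and give examples.

## 2 The counting procedure

The procedure has three steps.

* **(Step 1) Locate the cancellations.** Express the degrees through multiplicities of irreducible polynomials $P\in\mathcal R$.
* **(Step 2) Pass to local solutions.** Attach to each $P$ a power series solution, and compute the number of conditions on its Taylor coefficients.
* **(Step 3) Estimate and sum.** Bound this number from below and sum over $P$.

### 2.1 Common factors

Let $v_n=(X_n,Y_n)^T$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The equation reads $v_{n+1}^T\widehat M_nv_{n-1}=0$. Since $X_n,Y_n$ are coprime, for $n\ge1$ there are $G_n^*,G_n\in\mathcal R$ with
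$$\widehat M_n^Tv_{n+1}=G_n^*\,Jv_{n-1},\qquad \widehat M_nv_{n-1}=G_n\,Jv_{n+1}.$$
For an irreducible homogeneous $P$, let $\alpha_n$ and $\beta_n$ be its multiplicities in $G_n^*$ and $G_n$, and put
$$k_m=\sum_{n=1}^m(\alpha_n-\beta_n),\qquad k_0=0.$$
For a function $\varphi$ of $P$ write $\langle\varphi\rangle=\sum_P\varphi(P)\deg P$. Comparing degrees gives
$$\begin{gathered}\langle\alpha_n\rangle=\delta d_n+d_{n+1}-d_{n-1},\qquad \langle\beta_n\rangle=\delta d_n-d_{n+1}+d_{n-1},\\ \langle k_m\rangle=2d_m+2d_{m+1}-4.\end{gathered}\tag{2.1}$$

### 2.2 Local solutions and their tangent spaces

Fix $P$ and let $\kappa$ be the fraction field of $\mathcal R/(P)$. The Taylor map
$$F\longmapsto\sum_{j\ge0}\big(F^{(j)}\bmod P\big)\frac{\tau^j}{j!}$$
embeds $\mathcal R$ in $\kappa[[\tau]]$ and turns $'$ into $d/d\tau$. Since $P\nmid P'$, the order in $\tau$ equals the multiplicity of $P$. Let $U_n$ be the image of $u_n$. The coefficients of the equation are replaced by their Taylor series as well.

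Each local argument involves only finitely many $n$. After a Möbius transformation with rational coefficients, the same for all $n$, we may therefore assume that the $Y_n$ concerned are units. Then $U_n\in\kappa[[\tau]]$, and along this solution
$$\alpha_n=\operatorname{ord}q_x,\qquad\beta_n=\operatorname{ord}q_z,\qquad\alpha_n+\beta_n=\operatorname{ord}\Phi_n(U_n,U_n').\tag{2.2}$$
Moreover, the vectors $M_n^T(U_{n+1},1)^T$ and $M_n(U_{n-1},1)^T$ have orders $\alpha_n$ and $\beta_n$. If $\operatorname{ord}$ is trivial on $\mathcal K$, all these numbers vanish, and we discard such $P$.

A $K$-linear derivation $\mathfrak d$ of $\kappa$ acts on series coefficientwise. It commutes with $d/d\tau$, kills the coefficients of the equation, and never lowers the order of a series. Define the $\kappa$-vector space
$$T_m=\{(\mathfrak dU_m,\mathfrak dU_{m+1})\}\subset\kappa[[\tau]]^2,$$
and write its elements as $(a,b)=(\sum a_i\tau^i,\sum b_i\tau^i)$. In characteristic zero, a set of Taylor coefficients is algebraically independent over $K$ exactly when their variations can be prescribed arbitrarily.

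**Lemma 2.1.** *The space $T_m$ has codimension $k_m+1$, and $k_m\ge0$.*

*Proof.* The ring $\mathcal R[1/(Y_0Y_1)]$ is a localised polynomial ring over $K\{u_0,u_1\}$. So the elements of $K\{u_0,u_1\}$ vanishing at $\tau=0$ form a prime ideal of height at most one. This ideal is nonzero, so $T_0$ is a hyperplane containing $\tau^N\kappa[[\tau]]^2$ for large $N$.

The linearised equation gives $T_m=L(T_{m-1})$, where
$$L(a,b)=\Big(b,\ -\frac{q_xa+q_yb+q_wb'}{q_z}\Big)$$
is a $\kappa$-linear automorphism of $\kappa((\tau))^2$. For $N'$ large compared with $N$, it maps
$$\tau^N\kappa[[\tau]]\oplus\tau^{N'}\kappa[[\tau]]\quad\text{onto}\quad\tau^{N'}\kappa[[\tau]]\oplus\tau^{N+\alpha_m-\beta_m}\kappa[[\tau]].$$
Comparing the finite-dimensional quotients of $T_{m-1}$ and $T_m$ by these subspaces shows that the codimension changes by $\alpha_m-\beta_m$.

If the codimension of $T_m$ were zero, $\operatorname{ord}$ would be trivial on $K\langle u_m,u_{m+1}\rangle=\mathcal K$. Hence $k_m\ge0$. ∎

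### 2.3 A bound on the degree

**Lemma 2.2.** *For $m\ge1$ we have $k_m\ge\alpha_m$, or equivalently $k_{m-1}\ge\beta_m$.*

*Proof.* Assume $\alpha=\alpha_m\ge1$. Let $j\le\alpha$ be the least order of an entry of $M=M_m(U_m,U_m')$.

If $(0,b)\in T_m$, then $M^T(b,0)^T=O(\tau^\alpha)$. When $j<\alpha$, the nonzero matrix $(\tau^{-j}M^T)|_{\tau=0}$ kills $(U_{m+1}(0),1)^T$, so it does not kill $(1,0)^T$. Thus $b=O(\tau^{\alpha-j})$. By Lemma 2.1, it remains to show that the projection of $T_m$ to its first component has codimension at least $j+1$.

For $j=0$ this follows from $\Phi_m(U_m(0),U_m'(0))=0$.

For $j\ge1$ we have $U_m'B(U_m)-A(U_m)=O(\tau^j)$. Since $A$ and $B$ have no common zero, $B(U_m(0))\ne0$. Hence $U_m'=\rho(U_m)+O(\tau^j)$, with $\rho$ rational and regular at $U_m(0)$. The matrices $A(y)$ and $B(y)$ are proportional at $y=U_m(0)$ but not identically, so $U_m(0)\in K$ and $a_0=0$. The linearised relation $a'=\rho_ya+O(\tau^j)$ now gives $a=O(\tau^{j+1})$. ∎

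In particular $\beta_1=0$ for every $P$, so $d_2=\delta+1$.

We say that $P$ *enters at $m$* if $k_{m-1}=0$ and $\alpha_m\ge1$.

**Lemma 2.3.** *If $P$ enters at $m$, then $\operatorname{ord}$ is the $Z$-adic valuation of $K\langle u_{m-1},u_m\rangle$ for an irreducible factor $Z(u_m,u_m')$ of $\Phi_m$. Moreover, $\beta_m=0$ and $\alpha_m$ is the multiplicity of $Z$ in $\Phi_m$.*

*Proof.* Since $T_{m-1}$ is a hyperplane, the elements of $K\{u_{m-1},u_m\}$ vanishing at $\tau=0$ form a prime ideal of height one. It contains $\Phi_m$, so it is generated by a factor $Z$. We have $\operatorname{ord}Z=1$ because $Z\nmid Z'$. The rest follows from Lemma 2.2 and (2.2). ∎

Summing Lemma 2.2 over $P$ and using (2.1), we obtain the following.

**Theorem 2.4.** *For every equation (1.1) and all $m\ge1$,*
$$d_{m+1}+d_{m-1}\ge(\delta-2)\,d_m+4.$$
*If $\delta\ge5$, the entropy is at least $\log\Lambda>0$, where $\Lambda>1$ and $\Lambda+\Lambda^{-1}=\delta-2$.*

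The second statement holds because $d_{m+1}-\Lambda^{-1}d_m\ge\Lambda(d_m-\Lambda^{-1}d_{m-1})$.

**Remark 2.5.** Degree four does occur with zero entropy. Let $Q$ be a quartic with constant coefficients and simple roots, and take
$$f=Q(y)\Big(\frac1{z-y}+\frac1{y-x}\Big).$$
Here $\Phi=-Q^2$ and $q_x/q_z=-(z-y)^2/(y-x)^2$. If $P$ enters at $m$, then $\alpha_m=2$. Direct substitution shows that $U_{m+1}-U_m$ has a simple zero and $U_{m+2}-U_{m+1}$ is a unit, so $k_{m+1}=0$. Hence $k_m=\alpha_m$ for all $P$ and $m$, and $d_n=2n^2-2n+1$.

## 3 Regular equations

From now on the equation is regular. For $m\ge1$ define the *excess*
$$\varepsilon_m=k_m-\alpha_m-\beta_{m+1}.$$

**Lemma 3.1.** *We have $\varepsilon_m\ge0$.*

*Proof.* Put $(y,z)=(U_m,U_{m+1})$ and $v=(z,1)^T$, and suppose that $\alpha_m\ge1$. Then
$$y'B^Tv-A^Tv=O(\tau^{\alpha_m}).$$
If $B^Tv$ vanished at $\tau=0$, then so would $A^Tv$, and $y(0)$ would be a singular value. Hence $y'=\rho^-(y,z)+O(\tau^{\alpha_m})$, with $\rho^-$ rational and regular at $(y(0),z(0))$. This point also lies on the curve $\det(B^Tv,A^Tv)=0$. The determinant is a nonzero polynomial because $f$ depends on $x$.

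Likewise, if $\beta_{m+1}\ge1$, then $z'=\rho^+(y,z)+O(\tau^{\beta_{m+1}})$, and $y(0),z(0)$ are algebraically dependent.

So if $\alpha_m+\beta_{m+1}\ge1$, the elements of $T_m$ satisfy

* **(a)** $a'=\rho^-_ya+\rho^-_zb+O(\tau^{\alpha_m})$;
* **(b)** $b'=\rho^+_ya+\rho^+_zb+O(\tau^{\beta_{m+1}})$;
* **(c)** a nontrivial linear relation between $a_0$ and $b_0$.

Conditions (a) and (b) express $a_1,\dots,a_{\alpha_m}$ and $b_1,\dots,b_{\beta_{m+1}}$ through lower coefficients. We thus have $\alpha_m+\beta_{m+1}+1$ independent conditions, and Lemma 2.1 applies. If $\alpha_m=\beta_{m+1}=0$, the claim is $k_m\ge0$. ∎

We will use two consequences of this proof:

* If $\varepsilon_m=0$ and $\alpha_m+\beta_{m+1}\ge1$, then $T_m$ is *exactly* the space defined by (a)–(c).
* If $U_m(0)$ and $U_{m+1}(0)$ are algebraically independent, then $\alpha_m=\beta_{m+1}=0$.

With $S_m=d_m+d_{m+1}$, equations (2.1) give
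$$\langle\varepsilon_m\rangle=S_{m+1}-\delta S_m+S_{m-1}-4\ge0.\tag{3.1}$$
Since $S_1>S_0$, the argument used for Theorem 2.4 yields the next result.

**Proposition 3.2.** *A regular equation with $\delta\ge3$ has entropy at least $\log\frac{\delta+\sqrt{\delta^2-4}}2$.*

Now let $P$ enter at $m$ through a factor $Z$ of multiplicity $\mu$. Then $k_m=\alpha_m=\mu$, so Lemma 3.1 gives
$$\beta_{m+1}=0,\qquad\varepsilon_m=0,\qquad\varepsilon_{m+1}=\mu-\beta_{m+2}.\tag{3.2}$$

**Definition 3.3.** The factor $Z$ of $\Phi_m$ is *confined* if $\beta_{m+2}=\mu$.

By Lemma 2.3 this depends only on $Z$. It makes sense for all $m\in\mathbb Z$, on taking $u_{m-1},u_m$ as initial data. The automorphism $\sigma$ maps confined factors of $\Phi_m$ to confined factors of $\Phi_{m+1}$, and non-confined factors to non-confined ones.

For an entering $P$, write $y_i,z_i$ for the Taylor coefficients of $y=U_m$ and $z=U_{m+1}$. By regularity $Z$ involves $u_m'$, so $y_0$ is transcendental over $K$. Since $T_m$ is defined by (a) and (c) alone, we have two further facts:

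* **(E1)** $z_1$ is transcendental over $K(y_0,z_0)$.
* **(E2)** There is a derivation with $\mathfrak dz=\tau^2$ and $\mathfrak dy=O(\tau^3)$.

## 4 Regular equations of degree two

Let $\delta=2$. Then $B$ is a constant matrix, of rank one or two.

### 4.1 Denominators of rank one

**Lemma 4.1.** *If $B$ has rank one, then $\Phi_m$ is irreducible and is not confined.*

*Proof.* In suitable coordinates on the neighbouring sites, the equation is
$$w=P_0(y)+P_1(y)x+P_2(y)z+P_3(y)xz,$$
with quadratic $P_i$. Up to sign, $\Phi=(w-P_0)P_3+P_1P_2$. Regularity means that $P_3$ and $P_1P_2$ are coprime binary forms, so $\Phi$ is irreducible.

For an entering $P$, the point $(y_0,z_0)$ is generic on the curve $P_1(y)+P_3(y)z=0$. This curve is irreducible of degree two in $y$. In particular $z_0$ is transcendental.

At the next site, the vectors $B_{m+1}(y,1)^T$ and $A_{m+1}(z)(y,1)^T$ are dependent only on the union of a line $y=\text{const}$ and a curve of degree one in $y$. They are therefore independent at $(y_0,z_0)$, and $U_{m+2}(0)$ is a non-constant fractional-linear function of $z_1$. By (E1), $U_{m+1}(0)$ and $U_{m+2}(0)$ are algebraically independent. Hence $\beta_{m+2}=0$. ∎

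### 4.2 The confinement conditions

If $B$ has rank two, we can choose Möbius transformations $g_n$ recursively so that $B_n=z-x$ for all $n$. Splitting $A_n$ into its parts symmetric and antisymmetric in $x,z$ then puts the equation in the form (1.2). Set
$$\begin{aligned}E_n&=U_n'-p_n(U_n)+\tfrac12\partial_2h_n(U_n,U_{n+1}),\\ F_n&=U_n'-p_n(U_n)-\tfrac12\partial_2h_n(U_n,U_{n-1}),\\ D_n&=U_{n+1}-U_{n-1}.\end{aligned}$$
Then $\alpha_n=\operatorname{ord}E_n$ and $\beta_n=\operatorname{ord}F_n$, and
$$E_nD_n=h_n(U_n,U_{n+1}),\qquad F_nD_n=h_n(U_n,U_{n-1}).\tag{4.1}$$
The discriminant is $\Phi_n=(w-p_n(y))^2-r_n(y)$, where $4r_n$ is the discriminant of $h_n$ in its second argument.

The form (1.2) and the conditions (1.3)–(1.4) are preserved by a constant Möbius transformation common to all sites. We may therefore also assume that each $h_n$ under consideration has degree exactly two in each variable.

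**Proposition 4.2.** *For an equation (1.2), all factors of all $\Phi_m$ are confined if and only if the equation is of Krichever–Novikov type.*

*Proof.* Let $P$ enter at $m$ through $Z$, with multiplicity $\mu\le2$. Put $(y,z,u)=(U_m,U_{m+1},U_{m+2})$ and
$$h^0=h_m(y,z),\qquad h^1=h_{m+1}(z,y),\qquad h^2=h_{m+2}(y,z),$$
$$\rho^-=p_m(y)-\tfrac12h^0_z,\qquad\rho^+=p_{m+1}(z)+\tfrac12h^1_y.$$
With $F=F_{m+1}=z'-\rho^+$, which is a unit, we have
$$y'=\rho^-+E_m,\qquad u=y+\frac{h^1}F,\qquad F_{m+2}=u'-p_{m+2}(u)-\tfrac12h^2_z(u,z).\tag{4.2}$$

*The curve attached to $Z$.* The values $U_{m-1}(0)$ and $y_0$ are algebraically independent. By (4.1), $D_m$ is a unit and $\operatorname{ord}h^0=\mu$. So $(y_0,z_0)$ is a generic point of $g=0$ for an irreducible factor $g$ of $h^0$ that involves $z$.

Every such factor arises from some $Z$. Indeed, $z_0\mapsto\rho^-(y_0,z_0)$ is a bijection from the roots of $h^0(y_0,\cdot)$ to those of $\Phi_m(y_0,\cdot)$.

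Modulo elements of $K(y_0,z_0)$, the coefficient $g_1$ of $\tau$ in $g(y,z)$ is $g_z(y_0,z_0)z_1$, and $F(0)$ is $z_1$. By (E1), $\operatorname{ord}g=1$. Thus the order of any polynomial in $y,z$ is the multiplicity of $g$ in it. In particular, $\mu$ is the multiplicity of $g$ in $h^0$.

*A first necessary condition.* Suppose that $g$ has multiplicity $\nu<\mu$ in $h^1$. The derivation (E2) gives
$$\mathfrak d\Big(\frac{h^1}F\Big)=\frac{h^1}F\left[\Big(\frac{\nu g_z(y_0,z_0)}{g_1}-\frac2{F(0)}\Big)\tau+O(\tau^2)\right].$$
The coefficient of $\tau$ in the bracket is nonzero, by (E1) and $\nu\ne2$. Hence $\mathfrak du$ has order $\nu+1$, and $\mathfrak dF_{m+2}$ has order $\nu$. Then $\beta_{m+2}\le\nu<\mu$, and $Z$ is not confined.

*The remaining conditions.* Now suppose that $g^\mu\mid h^1$, so that $u\equiv y\pmod{\tau^\mu}$. Define
$$V\varphi=\varphi^\partial+\rho^-\varphi_y+\rho^+\varphi_z,\qquad\Theta=p_m(y)-p_{m+2}(y)+\partial_z\big(h^1-\tfrac12h^0-\tfrac12h^2\big).$$
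Since $(h^1)'=Vh^1+h^1_yE_m+h^1_zF$, equations (4.2) give
$$F_{m+2}\equiv\Theta+\frac{Vh^1}F\pmod{\tau^\mu}.$$
As $F(0)$ is transcendental over $K(y_0,z_0)$, we conclude that
$$Z\text{ is confined}\iff g^\mu\text{ divides }h^1,\ \Theta\text{ and }Vh^1.\tag{4.3}$$
In that case $h^2(u,z)=F_{m+2}D_{m+2}=O(\tau^\mu)$, so $g^\mu$ divides $h^2$ as well.

*Solving the conditions.* Suppose that all factors are confined. Let $h^\circ$ be $h^0$ with its factors depending only on $y$ removed. It has degree two in $z$ and divides $h^1$, $h^2$, $\Theta$ and $Vh^1$. It follows that $\Theta=0$, and that $h^1/h^0$ and $h^2/h^0$ depend only on $y$.

The same conclusion at the site $m+1$ says that $h^2/h^1$ depends only on $z$. So $h^2/h^1\in K$. Since $m$ is arbitrary, $h_n$ equals $c_nh(y,z)$ for even $n$ and $c_nh(z,y)$ for odd $n$, with $c_n\in K^\times$.

For even $m$, the identity $\Theta=0$ becomes
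$$p_m(y)-p_{m+2}(y)=\tfrac12(c_{m+2}-2c_{m+1}+c_m)\,h_z.$$
As $h_z$ depends on $z$, both sides vanish. The same holds for odd $m$, and we obtain (1.3).

For either parity of $m$, the polynomial $Vh^1$ is now congruent modulo $h$ to $c_{m+1}\Xi$, where
$$\Xi=h^\partial+p_0(y)h_y+p_1(z)h_z+\tfrac\gamma2h_yh_z.$$
Here $y$ denotes the variable at the even site and $z$ the variable at the odd site. Even $m$ shows that $\Xi$ is divisible by each factor of $h$ involving $z$, with its full multiplicity. Odd $m$ shows the same for the factors involving $y$. Thus $h\mid\Xi$.

The left-hand side of (1.4) is congruent to $\Xi$ modulo $h$, and has degree at most two in each variable. So it is a scalar multiple of $h$.

Conversely, (1.3) and (1.4) give $\Theta=0$ and $h\mid\Xi$, and (4.3) applies. ∎

### 4.3 Multiplicities along an arbitrary local solution

To show that a non-confined factor causes exponential growth, we must also control polynomials $P$ that meet $\Phi_m=0$ without entering at $m$.

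If $\Phi_m$ is reducible, then $\Phi_m=Z^1_mZ^2_m$, where each factor has the form $w-\rho(y)$ with $\rho$ quadratic, and the two may coincide. In this case let $\zeta^i_m=\operatorname{ord}Z^i_m$. If $\Phi_m$ is irreducible, put $Z_m^1=Z_m^2=\Phi_m$ and $\zeta^1_m=\zeta^2_m=\frac12\operatorname{ord}\Phi_m$. In both cases
$$\zeta^1_m+\zeta^2_m=\alpha_m+\beta_m,\qquad\langle\zeta^i_m\rangle=2d_m.\tag{4.4}$$

**Lemma 4.3.** *If $\mathfrak dU_m$ has finite order $j\ge1$, then $j\ge\zeta^i_m+1$.*

*Proof.* Write $U=U_m$ and $\zeta=\zeta_m^i$, and assume $\zeta>0$. If $\Phi_m$ is reducible or $B$ has rank one, then $U'=\rho(U)+O(\tau^{\lceil\zeta\rceil})$ with $\rho$ regular at $U(0)$. For rank one, this uses that $P_3$ and $P_1P_2$ are coprime. Applying $\mathfrak d$ proves the claim.

Otherwise $\Phi_m=S^2-r(U)$ has order $2\zeta$, where $S=U'-p(U)$. Let $\nu=\operatorname{ord}S$. Since $\mathfrak dS$ has order $j-1$, we have $\nu\le j-1$.

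Suppose that $j-1<\zeta$. Then $S^2$ and $r(U)$ have the same leading term, and so do their images under $\mathfrak d$. Therefore
$$\frac{2\,\mathfrak dS}S\qquad\text{and}\qquad\sum_{r(a)=0}\frac{\mathfrak dU}{U-a}$$
have the same leading term, the roots being counted with multiplicity. Comparing orders, some root $a$ satisfies $\operatorname{ord}(U-a)=\nu+1$. If $e$ is its multiplicity, then $e(\nu+1)=2\nu$, so $e=\nu=1$.

Write $U-a=s\tau^2+\cdots$. Since $S(0)=0$, we have $a'=p(a)$, and so $S=2s\tau+\cdots$. The two leading terms above are then in the ratio $j:1$. This forces $j=1$, contradicting $\nu\le j-1$. ∎

**Lemma 4.4.** *If $k_{m-1}\ge1$, then for $i=1,2$,*
$$\alpha_m-2\varepsilon_{m-1}\le\zeta^i_m\le\beta_m+2\varepsilon_{m-1}.$$

*Proof.* By Lemma 4.3 and condition (a), the space $T_{m-1}$ meets trivially the span of the vectors
$$(\tau^l,0),\ \ 1\le l\le\alpha_{m-1},\qquad(0,\tau^l),\ \ 1\le l\le\lceil\zeta^i_m\rceil.$$
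If $\alpha_{m-1}+\beta_m\ge1$, condition (c) raises the codimension by one more. Then $k_{m-1}\ge\alpha_{m-1}+\zeta^i_m$, that is, $\zeta^i_m\le\beta_m+\varepsilon_{m-1}$.

Otherwise $\varepsilon_{m-1}=k_{m-1}\ge1$, and $\zeta^i_m\le\varepsilon_{m-1}+1\le2\varepsilon_{m-1}$.

The lower bound follows from the upper bound for the other index and (4.4). ∎

### 4.4 Degree growth

Put $\Delta_m=d_{m+1}-d_{m-1}$. Then $\Delta_1=2$, and (3.1) becomes
$$\langle\varepsilon_m\rangle=\Delta_{m+1}-\Delta_m-4\ge0.\tag{4.5}$$

**Proposition 4.5.** *If all factors of $\Phi_1$ are confined, then $d_n=n^2-n+1$.*

*Proof.* By Lemma 4.1 we may use the form (1.2), and by Proposition 4.2 the equation is of Krichever–Novikov type. Let $P$ enter at $m$, and keep the notation of (4.2). By (3.2), $\varepsilon_m=\varepsilon_{m+1}=0$. We claim that $k_{m+2}=0$.

Lemma 4.4 gives $\alpha_{m+1}=0$. By (4.1), the series $h_{m+2}(u,z)$ then has order $\mu$. Since $F_{m+2}$ also has order $\mu$, the quotient $D_{m+2}=h_{m+2}(u,z)/F_{m+2}$ is a unit.

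Because $\varepsilon_{m+1}=0$, the space $T_{m+1}$ contains $(0,\tau^{\mu+1})$. The corresponding derivation kills $z$, $u(0)$ and the leading coefficient of $h_{m+2}(u,z)$. It does not kill the leading coefficient of $F_{m+2}$. Hence it does not kill $U_{m+3}(0)=z_0+D_{m+2}(0)$.

As $u(0)=y_0$ is transcendental, $U_{m+2}(0)$ and $U_{m+3}(0)$ are algebraically independent. So $\alpha_{m+2}=0$, and $k_{m+2}=\mu-\beta_{m+2}=0$ as claimed.

If $k_{m-1}=0$ and $P$ does not enter at $m$, then $k_m=0$. Also $k_m=0$ implies $\varepsilon_m=0$. Starting from $k_0=0$, induction gives $\varepsilon_m=0$ for all $P$ and $m$. By (4.5), $\Delta_m=4m-2$, which gives the stated degrees. ∎

**Proposition 4.6.** *If some factor of $\Phi_1$ is not confined, the entropy is at least $\frac15\log\frac53$.*

*Proof.* Every $\Phi_m$ has a non-confined factor. Fix $m\ge4$ and choose $i$ so that $Z^i_m$ is not confined. Choose $j$ so that $Z^j_{m-2}$ is confined if $\Phi_{m-2}$ has a confined factor, and arbitrarily otherwise. We claim that, for every $P$,
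$$\zeta^i_m-\zeta^j_{m-2}\le3\sum_{l=m-3}^{m+1}\varepsilon_l.\tag{4.6}$$

Suppose first that $k_{m-1}=0$. Then either $\zeta^i_m=0$, or $P$ enters through $Z^i_m$. In the latter case $\zeta^i_m\le1\le\varepsilon_{m+1}$ by (3.2).

Now suppose that $k_{m-1}\ge1$. The definitions give $\beta_m=\alpha_{m-2}+\varepsilon_{m-2}-\varepsilon_{m-1}$, so Lemma 4.4 yields
$$\zeta^i_m\le\alpha_{m-2}+\varepsilon_{m-2}+\varepsilon_{m-1}.$$
If $\alpha_{m-2}=0$ we are done. Otherwise there are three cases.

* If $k_{m-3}\ge1$, then $\alpha_{m-2}\le\zeta^j_{m-2}+2\varepsilon_{m-3}$ by Lemma 4.4.
* If $P$ enters at $m-2$ through a non-confined factor, then $\alpha_{m-2}\le2\le2\varepsilon_{m-1}$.
* If $P$ enters at $m-2$ through a confined factor, then $\Phi_{m-2}$ has two distinct factors, and $\alpha_{m-2}=1=\zeta^j_{m-2}$.

This proves (4.6). Summing over $P$ and using (4.4) and (4.5), we find
$$2\Delta_{m-1}\le3(\Delta_{m+2}-\Delta_{m-3}).$$
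The sequence $\Delta_m$ is positive and increasing, so $\Delta_{m+2}\ge\frac53\Delta_{m-3}$. Finally, $d_{m+1}\ge\Delta_m$. ∎

### 4.5 The classification

**Theorem 4.7.** *For a regular equation (1.1) of any degree, the following are equivalent.*

1. *The algebraic entropy vanishes.*
2. *$\delta=2$ and $d_4=13$.*
3. *$\delta=2$ and every irreducible factor of the discriminant is confined.*
4. *A Möbius transformation $u_n\mapsto g_n(u_n)$, with $g_n\in PGL_2(K)$, takes the equation to one of Krichever–Novikov type.*
5. *$d_n=n^2-n+1$ for all $n\ge0$.*

*If these conditions fail, the entropy is at least $\frac15\log\frac53$.*

*Proof.* Lemma 4.1 and Proposition 4.2 give (3)⇔(4). Proposition 4.5 gives (3)⇒(5). Condition (5) implies (1), and it implies (2) because $d_2=\delta+1$. If (3) fails, Propositions 3.2 and 4.6 give the lower bound on the entropy, so (1)⇒(3).

It remains to prove (2)⇒(3). We have $\varepsilon_1=-\beta_2\ge0$ for all $P$, so $\varepsilon_1=0$. Then (4.5) gives $d_3=7$ and $\langle\varepsilon_2\rangle=d_4-13$. A non-confined factor of $\Phi_1$, written in $X_1,Y_1$, is a polynomial $P$ that enters at $1$. For this $P$ we have $\varepsilon_2>0$ by (3.2), so $d_4>13$. ∎

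**Remark 4.8.** Suppose that $p_n=p$ and $h_n=h$ in (1.2) are independent of $n$ and have constant coefficients. By Proposition 4.2 and Theorem 4.7, the entropy vanishes exactly when $h$ is symmetric and $p(y)\partial_y+p(z)\partial_z$ preserves the divisor $h=0$. This is Yamilov's equation plus a point symmetry.

In particular, we have proved the two qualitative findings of [DV] for this equation: its degrees grow quadratically, and breaking the symmetry of $h$ makes the entropy positive. The sequence $4,10,20,34,52,\dots$ computed there with a common denominator agrees with $d_n+d_{n+1}=2n^2+2$.

**Remark 4.9.** Theorem 4.7 also determines the regular delay equations with zero entropy. Write $\overline u=u(t+1)$ and $\underline u=u(t-1)$, and let $c,\gamma,\eta$ be constants with $(c,\gamma)\ne(0,0)$. The choices
$$h=1,\qquad h=(y-z)^2-1,\qquad h=(y-z)^2-2(y+z)+1$$
satisfy (1.4) with $p(y)=\eta y$, $\gamma y$ and $2\gamma y$, respectively. They give
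$$u'=\eta u+\frac{c+\gamma t}{\overline u-\underline u},$$
$$u'=\gamma u+(c+\gamma t)\,\frac{(u-\overline u)(u-\underline u)-1}{\overline u-\underline u},$$
$$u'=2\gamma u+(c+\gamma t)\,\frac{(u-\overline u)(u-\underline u)-2u-\overline u-\underline u+1}{\overline u-\underline u}.$$
All three have $d_n=n^2-n+1$. The substitution $v=(c+\gamma t)/(\overline u-\underline u)$ maps the first to
$$v^2(\overline v-\underline v)=\big(\gamma-\eta(c+\gamma t)\big)v-(c+\gamma t)v',$$
which is the non-autonomous family isolated in [HK] by Nevanlinna theory.

## 5 Conclusions

For regular equations of Volterra type, vanishing entropy, confinement of singularities in two steps, and the Krichever–Novikov normal form are equivalent. The entropy test is decided by $d_4$, and there is a uniform gap between the integrable and non-integrable cases. This proves the criterion proposed in [DV] on a dense open set of equations of every degree, for lattices and delay equations alike.

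Without regularity, we have shown that zero entropy requires $\delta\le4$, and that this bound is attained. The equations with singular values and $2\le\delta\le4$ remain unclassified. They include the Volterra chain and its delay reduction [QCS]. Lemmas 2.1–2.3 apply to them, but the proof of Lemma 3.1 does not, because the conditions imposed by two consecutive sites need no longer be independent.
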